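# Parisian reflection beyond Poisson observation: rational and general renewal observation times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avram, Pérez and Yamazaki solved the exit problem for a spectrally negative Lévy process that is raised to zero whenever it is found negative at a Poisson epoch. We remove the Poisson assumption. For observation at the epochs of any rational arrival process, we give closed formulas in terms of the scale function evaluated at two matrices. This covers matrix-exponential renewal epochs and answers a question of Bladt and Ivanovs. We show that no other renewal law admits a finite-dimensional formula of this kind. For an arbitrary renewal law, the solution is a limit of our formulas. Under a sector condition, which holds whenever there is a Gaussian component, explicit matrices of order $2m+1$ solve the problem with deterministic observation times up to an error $O(e^{-cm})$.

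## 1. Introduction

### The problem

Let $X$ be a spectrally negative Lévy process with non-monotone paths, Laplace exponent $\kappa$ and Gaussian coefficient $\sigma$. Let $\Phi$ be the right inverse of $\kappa$. The observation times $T_k=\xi_1+\dots+\xi_k\uparrow\infty$ are independent of $X$. Whenever the controlled process $U$ is negative at an observation time, it is raised to $0$. Let $R_t$ be the total amount injected up to time $t$.

Fix $a<0<b$, and let $\tau^-=\inf\{t:U_t<a\}$ be the ruin time. We treat two models together.

* **Absorbing model.** Here $U=X+R$, $\tau^+=\inf\{t:U_t>b\}$, $\tau=\tau^-\wedge\tau^+$ and $N_t=1_{\{\tau=\tau^+\le t\}}$.
* **Reflecting model.** Here $U=X+R-N$ is reflected classically at $b$, $N$ is the cumulative dividend, and $\tau=\tau^-$.

For $x\in[a,b]$, $q\ge0$ and $\theta\in[0,\infty]$, with the convention $e^{-\infty\cdot r}=1_{\{r=0\}}$, put

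$$
g(x)=\mathbb E_x\int_{[0,\tau]}e^{-qt-\theta R_t}dN_t,\qquad
h(x)=\mathbb E_x\big[e^{-q\tau-\theta R_\tau};\tau=\tau^-<\infty\big],\qquad
f(x)=\mathbb E_x\int_{[0,\tau]}e^{-qt}dR_t .
$$

### Previous results

Avram, Pérez and Yamazaki [7, Theorems 3.1–3.5] computed these quantities for Poisson observation, with $\theta=0$ for the dividends. Their main result, Theorem 3.1, gives $g$ and $h$ in the absorbing model. See also [3, 8].

To my knowledge, the best results for other observation schemes are the following.

* Albrecher and Ivanovs [2] treat Markov-modulated Poisson observation with ruin at the first negative observation, which corresponds to $\theta=\infty$ and $a=-\infty$. They also allow $X$ to be modulated.
* Bladt and Ivanovs [9, Proposition 15] treat that ruin problem for phase-type renewal epochs. They pose the case of matrix-exponential (ME) intervals as an open problem. The obstacle is that an ME law need not have an underlying finite Markov chain.
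* For compound Poisson risk processes, Erlang intervals are treated in [1] and, with capital injections, in [21]. Constant intervals are treated by Laguerre series in [20].

Recent extensions of scale function theory concern killing by additive functionals [16], partial resetting [17], and Cramér–Lundberg type processes with general modulators [15].

### What is new

1. Theorem 1 extends all five theorems of [7] to every rational arrival process, with no further assumption on $X$. The intervals may be dependent and need not be phase-type. Corollary 2 answers the question in [9].
2. Theorem 3 shows that, among renewal laws, the ME laws are exactly those that admit such a finite-dimensional formula.
3. Theorem 4 treats every renewal law in the absorbing model. Under a sector condition it gives explicit approximations, which converge geometrically for deterministic observation.

The use of matrix arguments in scale functions comes from [9], and the Volterra equations are in the spirit of [13]. The quadrature in Theorem 4 is the hyperbolic contour method of [14]; see also [19]. Markovian arrivals could also be approached through the scale matrices of [10]. Our proof rests instead on an identity valid for arbitrary complex matrices (Lemma 6), which is what gives access to the non-Markovian cases.

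## 2. Results

Let $W_p$ be the $p$-scale function. It vanishes on $(-\infty,0)$, is continuous on $[0,\infty)$, and has Laplace transform $1/(\kappa(\lambda)-p)$. For a complex square matrix $M$ put

$$
W_M(x)=\sum_{k\ge0}M^kW_0^{*(k+1)}(x),\qquad Z_M(x)=I+M\int_0^xW_M(y)\,dy .
$$

The series converges locally uniformly. For large $\lambda$, the Laplace transform of $W_M$ is $(\kappa(\lambda)I-M)^{-1}$; see [9].

### 2.1 Rational arrival processes

The times $(T_k)$ form a *rational arrival process* [5] with representation $(\alpha,C,D,\ell)$ if, for each $k$, the vector $(\xi_1,\dots,\xi_k)$ has density

$$
\alpha e^{Cs_1}D\cdots e^{Cs_k}D\,\ell . \tag{1}
$$

Here $\alpha$ is a real row vector, $\ell$ is a real column vector, and $C,D$ are real $n\times n$ matrices. We require that $\alpha\ell=1$, that $(C+D)\ell=0$, and that the eigenvalues of $C$ have negative real parts.

Call a representation *admissible* if at least one of the following holds.

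* It is *minimal*: $n$ is as small as possible.
* It is *Markovian*: $\ell=\mathbf 1$, and $\alpha$, $D$ and the off-diagonal entries of $C$ are nonnegative.
* It is of *renewal type*: $D=\mathbf t\alpha$ for a column vector $\mathbf t$. The $\xi_k$ are then i.i.d. with the ME density $\alpha e^{Cs}\mathbf t$.

Every rational arrival process has a minimal, hence an admissible, representation.

Set $B=qI-C$ and $A=qI-C-D$. For $x\ge a$ and $a\le y\le0$ define

$$
\begin{aligned}
\mathcal W(x,y)&=W_B(x-y)-\int_0^{x^+}W_A(x-z)\,D\,W_B(z-y)\,dz,\\
\mathcal Z(x)&=Z_B(x-a)-\int_0^{x^+}W_A(x-z)\,D\,Z_B(z-a)\,dz,\\
\Gamma(x,y)&=\mathcal W(x,a)W_B(-a)^{-1}W_B(-y)-\mathcal W(x,y),
\end{aligned}
$$

and

$$
\begin{aligned}
H_\theta(x)&=\mathcal W(x,a)W_B(-a)^{-1}+\int_a^0e^{\theta y}\,\Gamma(x,y)\,dy\;D,\\
\mathcal I(x)&=\mathcal Z(x)-\mathcal W(x,a)W_B(-a)^{-1}Z_B(-a),\\
\mathcal M(x)&=\int_a^0y\,\Gamma(x,y)\,dy\;D .
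\end{aligned}
$$

Write $\partial\phi=\phi(b)$ in the absorbing model. In the reflecting model, let $\partial\phi$ be the right derivative of $\phi$ at $b$.

**Theorem 1.** *For every admissible representation, in both models, the matrices $W_B(-a)$ and $\partial H_\theta$ are invertible. For $x\in[a,b]$,*

$$
\begin{aligned}
g(x)&=\alpha\,H_\theta(x)(\partial H_\theta)^{-1}\ell,\\
h(x)&=\alpha\big[\mathcal I(x)-H_\theta(x)(\partial H_\theta)^{-1}\partial\mathcal I\big]\ell,\\
f(x)&=\alpha\big[H_0(x)(\partial H_0)^{-1}\partial\mathcal M-\mathcal M(x)\big]\ell .
\end{aligned}\tag{2}
$$

For $n=1$, $C=-r$ and $D=r$, the functions $H_\theta,\mathcal I,\mathcal M$ are the functions $\mathcal H^a_{q,r}(\cdot,\theta),\mathcal I^a_{q,r},h^a_{q,r}$ of [7]. Then (2) gives Theorems 3.1–3.5 of that paper.

Write $\tau_c^\pm$ for the first passage times of $X$ above and below $c$. Let $\hat\tau=\inf\{T_k:X_{T_k}<0\}$. The Bernstein function $\Phi$ is analytic in the right half-plane, so $\Phi(B)$ is defined.

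**Corollary 2.** *For an admissible representation, let*

$$
\mathcal E(x)=e^{\Phi(B)x}-\int_0^{x^+}W_A(x-z)\,D\,e^{\Phi(B)z}\,dz .
$$

*Then $\mathcal E(b)$ is invertible, and for $x\le b$,*

$$
\mathbb E_x[e^{-q\tau_b^+};\tau_b^+<\hat\tau]=\alpha\,\mathcal E(x)\,\mathcal E(b)^{-1}\ell .
$$

*In particular, for renewal epochs with any ME density $\alpha e^{Cs}\mathbf t$,*

$$
\mathbb P_0(\tau_b^+<\hat\tau)=\alpha e^{-\Phi(-C)b}\Big(I-\int_0^bW_{-C-\mathbf t\alpha}(y)\,\mathbf t\alpha\,e^{-\Phi(-C)y}dy\Big)^{-1}(-C)^{-1}\mathbf t .
$$

### 2.2 General renewal observation

In this subsection the model is absorbing, and the $\xi_k$ are i.i.d. with an arbitrary law $F$ on $(0,\infty)$.

When $F((s,\infty))>0$, let $F_s$ be the law of $\xi_1-s$ given $\xi_1>s$. Let $g_s$ be the function $g$ when the observation clock starts at age $s$, so that the first interval has law $F_s$.

For ME laws, the proof of Theorem 1 gives $g_s(x)=\alpha_sV(x)$. Here $\alpha_s=\alpha e^{Cs}/(\alpha e^{Cs}\ell)$, and the $n$-vector $V(x)$ does not depend on $s$. The next theorem is a converse.

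**Theorem 3.** *Let $a=-\infty$, $b>0$, $q>0$ and $\theta\in(\Phi(q),\infty]$. The functions $g_s$ on $(-\infty,b]$ span a finite-dimensional space if and only if $F$ is ME. The dimension is then the minimal order of $F$.*

Consequently, if an $n$-dimensional formula $g_s=\alpha_sV$ exists for every finite $a$, then $F$ is ME of order at most $n$. Indeed, all determinants $\det(g_{s_i}(x_j))$ of order $n+1$ vanish, and this persists as $a\to-\infty$.

The formulas (2) nevertheless determine the solution for every $F$. Put $\Psi(y)=-\kappa(iy)$. The *sector condition* is

$$
|\arg(1+\Psi(y))|\le\omega\quad\text{for all }y\in\mathbb R,\text{ for some }\omega\in(0,\pi/2). \tag{S}
$$

It holds whenever $\sigma>0$, since then $\operatorname{Re}\Psi(y)\ge\sigma^2y^2/2$ and $|\Psi(y)|=O(1+y^2)$. It also holds for stable and tempered stable processes of index in $(1,2)$, with any drift.

Under (S), choose $0<\delta\le1\le\Delta$ and put

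$$
d=\frac{\pi/2-\omega}{4},\qquad \nu=\operatorname{arsinh}\frac{2\Delta}{\delta\sin d}.
$$

For an integer $m\ge\nu$ put

$$
\eta=\frac\nu m,\qquad \mu=\frac{\pi dm}{\nu\Delta},\qquad s(v)=\mu\big(\sin(2d+iv)-1\big)-1 .
$$

Let $F_*$ be the law of $(\xi_1\vee\delta)\wedge\Delta$, and let $\widehat F_*$ be its Laplace transform. For $|k|\le m$ set $s_k=s(k\eta)$ and

$$
\alpha_k=\frac{\eta\mu}{2\pi}\cos(2d+ik\eta)\,\widehat F_*(s_k),\qquad
\ell_k=-\frac1{s_k},\qquad C=\operatorname{diag}(s_k),\qquad D=\mathbf 1\alpha . \tag{3}
$$

These complex data do not describe a point process.

**Theorem 4.**

**(a)** *For every $X$ and every $\theta<\infty$, weak convergence $F_j\to F$ of laws on $(0,\infty)$ implies convergence of $g,h,f$, locally uniformly on $(a,b]$. Hence for every $F$ these functions are limits of the expressions (2).*

**(b)** *Assume (S). There are constants $c_0,c_1,\varepsilon_0>0$, depending only on $X,\omega,a,b,q,F$, with the following property. Suppose that*

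$$
\varepsilon_m:=F((0,\delta))+e^{-c_1\Delta}F((\Delta,\infty))+\delta^{-1}e^{\Delta-\pi dm/\nu}\le\varepsilon_0 .
$$

*Then all inverses in (2) exist for the data (3). The resulting expressions differ from $g,h,f$ by at most $c_0\varepsilon_m$, uniformly in $x\in(a,b]$ and $\theta\in[0,\infty]$. For suitable $\delta,\Delta$ and some $c>0$, the error is*

* *$O(e^{-cm})$ if $F$ has compact support in $(0,\infty)$, in particular for deterministic observation;*
* *$O(e^{-c\sqrt m})$ if $F((0,t))=O(t^\gamma)$ as $t\downarrow0$ for some $\gamma>0$, with no condition on the tail of $F$.*

For comparison, the usual substitute for a deterministic interval is a phase-type law. With order $n$ and mean one, such a law has variance at least $1/n$ [4].

Condition (S) excludes processes of bounded variation. For these, Theorem 4 gives convergence without a rate.

## 3. An algebraic identity

Let $Y$ be the process without injections, that is, $X$ or $X$ reflected at $b$. Let $\zeta$ and $N^0$ be the corresponding versions of $\tau$ and $N$. Put

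$$
P_t\phi(x)=\mathbb E_x[\phi(Y_t);t<\zeta],\qquad \rho(t)=\sup_{a\le x\le b}\mathbb P_x(\zeta>t).
$$

For $t>0$ we have $\rho(t)\le\mathbb P_0(X_t\ge a-b)<1$. The function $\rho$ is nonincreasing and submultiplicative, so it decays exponentially.

For a matrix $M$ put

$$
w_M(x)=W_M(x-a),\qquad z_M(x)=Z_M(x-a),\qquad \mathsf W_M\phi(x)=\int_a^xW_M(x-y)\phi(y)\,dy .
$$

In the reflecting model, for bounded Borel $\phi$, we interpret $\partial(\mathsf W_M\phi)$ as $\int_{[0,b-a]}W_M(dz)\phi(b-z)$. By dominated convergence, this is the right derivative at $b$ whenever $\phi$ is locally bounded and right-continuous on $[a,\infty)$.

If $\partial w_M$ is invertible, define on $[a,b]$

$$
E^+_M=w_M(\partial w_M)^{-1},\qquad E_M^-=z_M-E_M^+\,\partial z_M,\qquad
\mathsf G_M\phi=E_M^+\,\partial(\mathsf W_M\phi)-\mathsf W_M\phi .
$$

For a real scalar $M=p\ge0$, the classical exit, dividend and resolvent identities state that

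$$
E_M^+(x)=\mathbb E_x\int_{[0,\zeta]}e^{-Mt}dN^0_t,\qquad
E_M^-(x)=\mathbb E_x[e^{-M\zeta};\text{ruin at }\zeta],\qquad
\mathsf G_M\phi=\int_0^\infty e^{-Mt}P_t\phi\,dt . \tag{4}
$$

See [12, Theorems 8.1 and 8.7] for the absorbing model. See [6, Proposition 1], [18, Theorem 1] and [12, Theorems 8.10 and 8.11] for the reflecting model.

The next lemma follows the method of [9].

**Lemma 5.** *If all eigenvalues of $M$ have positive real part, then $w_M(0)$ and $\partial w_M$ are invertible and (4) holds.*

*Proof.* Multiply the scalar identities (4) by $\partial w_p$. The left sides are then entire in $p$. For the derivative terms this follows from $W_p=W_0+pW_0*W_p$. The right sides are analytic for $\operatorname{Re}p>0$, so the multiplied identities hold there.

If $\partial w_p=0$, the first identity forces $W_p=0$ on $[0,b-a]$. This contradicts $W_p=W_0+pW_0*W_p$. The same argument for the absorbing model on $[a,0]$ gives $w_p(0)\neq0$. Now apply the holomorphic functional calculus to $M$. ∎

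The effect of one observation is described by the operator

$$
JV(y)=e^{-\theta y^-}V(y^+),\qquad y^\pm=\max(\pm y,0).
$$

We write $\iota(y)=y^-$. Whenever $f$ is considered, we take $\theta=0$.

**Lemma 6.** *Let $C,D$ be arbitrary complex matrices such that $w_B(0)$ and $\partial w_B$ are invertible, and let $\ell$ be any vector. Put $\mathcal TV=\mathsf G_B(DJV)$. Then $H_\theta(0)=I$, and on $[a,b]$*

$$
\begin{aligned}
H_\theta&=E_B^+\,\partial H_\theta+\mathcal TH_\theta,\\
\mathcal I&=E_B^+\,\partial\mathcal I+E_B^-+\mathcal T\mathcal I,\\
\mathcal M&=E_B^+\,\partial\mathcal M-\mathsf G_B(\iota D)+\mathcal T\mathcal M .
\end{aligned}\tag{5}
$$

*Suppose also that $V=\mathcal TV$ has no nonzero bounded solution. Then $\partial H_\theta$ is invertible. Writing the right sides of (2) as $\alpha V_g,\alpha V_h,\alpha V_f$, the three vector functions solve*

$$
V=\varphi+\mathcal TV,\qquad\text{with}\quad \varphi_g=E_B^+\ell,\quad \varphi_h=E_B^-\ell,\quad \varphi_f=\mathsf G_B(\iota D\ell). \tag{6}
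$$

*Proof.* Since $B-A=D$, taking Laplace transforms gives

$$
W_B*(DW_A)=W_B-W_A .
$$

For a continuous matrix function $\chi$ on $[a,\infty)$, put

$$
S\chi(x)=\chi(x)-\int_0^{x^+}W_A(x-z)D\chi(z)\,dz .
$$

The convolution identity shows that $V=S\chi$ satisfies

$$
V(x)=\chi(x)-\int_0^{x^+}W_B(x-z)DV(z)\,dz .
$$

Let $\Theta(x)=\int_a^0e^{\theta y}W_B(x-y)\,dy$. As $V(0)=\chi(0)$, the last equation reads

$$
V=\chi+\Theta D\chi(0)-\mathsf W_B(DJV). \tag{7}
$$

By their definitions, $H_\theta$, $\mathcal I$ and $\mathcal M$ equal $S\chi$ for, respectively,

$$
\begin{aligned}
\chi&=w_Bw_B(0)^{-1}\big(I+\Theta(0)D\big)-\Theta D,\\
\chi&=z_B-w_Bw_B(0)^{-1}z_B(0),\\
\chi&=\mathsf W_B(\iota D)-w_Bw_B(0)^{-1}\mathsf W_B(\iota D)(0).
\end{aligned}
$$

The values $\chi(0)$ are $I$, $0$ and $0$. So in each case (7) takes the form

$$
V=w_BQ+\chi_0-\mathsf W_B(DJV),
$$

where $Q$ is a constant matrix and $\chi_0$ is $0$, $z_B$ or $\mathsf W_B(\iota D)$.

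The function $JV$ is right-continuous, so $\partial V$ exists. Apply $\partial$, solve for $Q$, and substitute. This gives

$$
V=E_B^+\partial V+(\chi_0-E_B^+\partial\chi_0)+\mathcal TV,
$$

which is (5).

If $(\partial H_\theta)v=0$, then $V=H_\theta v$ solves $V=\mathcal TV$. Under the extra hypothesis $V=0$, and so $v=V(0)=0$. Thus $\partial H_\theta$ is invertible, and (6) follows from (5) by linearity. ∎

## 4. Proofs of Theorem 1 and Corollary 2

The following boundedness property takes the place of positivity of the matrices. It is a version of the orbit description in [5].

**Lemma 7.** *For a minimal or Markovian representation, there is a set $\mathcal A$ of row vectors with the following properties. It contains $\alpha$, spans $\mathbb R^n$, and is stable under right multiplication by $D$ and by $e^{Cs}$, $s\ge0$. Moreover, there is a constant $c$ such that $|\beta|\le c\,\beta\ell$ for all $\beta\in\mathcal A$.*

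*Proof.* In the Markovian case take the nonnegative orthant.

In the minimal case let $\mathcal P$ be the set of finite products of the matrices $D$ and $e^{Cs}$, and put $\mathcal A=\alpha\mathcal P$. The spans of $\alpha\mathcal P$ and $\mathcal P\ell$ are invariant under $C$ and $D$. If either were a proper subspace, restriction to it would give a smaller representation. So both spans are $\mathbb R^n$.

Since $D\ell=-C\ell$, we have

$$
\int_t^\infty e^{Cs}D\ell\,ds=e^{Ct}\ell . \tag{8}
$$

The densities (1) are continuous and nonnegative. Hence (8) gives $\alpha\Pi\ell\ge0$ for all $\Pi\in\mathcal P$.

For a Borel set $O\subset[0,\infty)^k$ put $\gamma_O=\int_Oe^{Cs_1}D\cdots e^{Cs_k}D\ell\,ds$. It follows that $0\le\beta\gamma_O\le\beta\ell$ for every $\beta\in\mathcal A$.

Averaging over shrinking cubes and using (8) shows that the span of the vectors $\gamma_O$ contains $\mathcal P\ell$. So finitely many of them form a basis of $\mathbb R^n$, and the bound follows. ∎

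### Proof of Theorem 1

By Lemma 5, the matrices $w_B(0)$ and $\partial w_B$ are invertible, and

$$
\mathcal TV=\int_0^\infty e^{-qs}e^{Cs}D\,P_s(JV)\,ds . \tag{9}
$$

**Step 1: $\|\mathcal T^k\|\to0$ geometrically on bounded Borel functions.**

Suppose first that the representation is minimal or Markovian. By Lemma 7,

$$
|v|_*=\sup_{\beta\in\mathcal A\setminus\{0\}}\frac{|\beta v|}{\beta\ell}
$$

is a norm. Put $\|V\|_*=\sup_x|V(x)|_*$. For $\beta\in\mathcal A$,

$$
\beta\ell\le|\beta e^C|\,|e^{-C}\ell|\le c\,|e^{-C}\ell|\,\beta e^C\ell .
$$

So $\beta e^C\ell\ge\epsilon\,\beta\ell$ for a fixed $\epsilon>0$. In particular $\mathbb P(\xi_{k+1}>1\mid\xi_1,\dots,\xi_k)\ge\epsilon$, so $T_k\to\infty$ holds automatically.

Since $\beta e^{Cs}D\in\mathcal A$, equations (8) and (9) give

$$
\begin{aligned}
|\beta\,\mathcal TV(x)|&\le\|V\|_*\int_0^\infty\beta e^{Cs}D\ell\;\rho(s)\,ds\\
&\le\|V\|_*\big(\beta\ell-(1-\rho(1))\,\beta e^C\ell\big)\\
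&\le\big(1-\epsilon(1-\rho(1))\big)\|V\|_*\,\beta\ell .
\end{aligned}
$$

Thus $\mathcal T$ is a strict contraction for $\|\cdot\|_*$.

Next, for any law $F$ on $(0,\infty)$ define

$$
K_F=\int e^{-qt}P_t\,F(dt),\qquad\text{so that}\qquad \|K_FJ\|_\infty\le\int\rho\,dF<1. \tag{10}
$$

For a representation of renewal type, let $F$ be the law of $\xi_1$. Then $\mathcal TV=\mathsf G_B(\mathbf t\,J(\alpha V))$ and $\alpha\mathcal TV=K_FJ(\alpha V)$. Therefore

$$
\mathcal T^kV=\mathsf G_B\big(\mathbf t\,J(K_FJ)^{k-1}\alpha V\big), \tag{11}
$$

and the claim follows from (10).

By Lemma 6, $\partial H_\theta$ is invertible, and each of $V_g,V_h,V_f$ equals $\sum_{k\ge0}\mathcal T^k\varphi$ for the corresponding $\varphi$.

**Step 2: identification of the series.**

By (1) and (8),

$$
\mathbb P(\xi_1\in ds_1,\dots,\xi_k\in ds_k,\ \xi_{k+1}>t)=\alpha e^{Cs_1}D\cdots e^{Cs_k}De^{Ct}\ell\;ds_1\cdots ds_k .
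$$

Condition on the observation times. The evolution up to and including the $k$-th observation, killed at $\tau$ and weighted by $e^{-qT_k-\theta R_{T_k}}$, is given by the operator

$$
e^{-q(s_1+\dots+s_k)}P_{s_1}J\cdots P_{s_k}J .
$$

After $T_k$ the process evolves as $Y$ until $T_{k+1}$.

By (4) and (9), it follows that $\alpha\mathcal T^k\varphi_g$ and $\alpha\mathcal T^k\varphi_h$ are the contributions of the period $[T_k,T_{k+1})$ to $g$ and $h$, where $T_0=0$. Likewise, $\alpha\mathcal T^k\varphi_f$ is the expected discounted injection at $T_{k+1}$ on the event $\{T_{k+1}<\tau\}$. Ties between $\tau$ and an observation time have probability zero, because the intervals have densities. Summing over $k$ proves (2). ∎

### Proof of Corollary 2

Take the absorbing model with $\theta=\infty$, and let $a\to-\infty$. Then $g(x)$ increases to $\mathbb E_x[e^{-q\tau_b^+};\tau_b^+<\hat\tau]$.

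Let $\operatorname{Re}p>0$. By Lemma 5,

$$
\frac{w_p(x)}{w_p(0)}=
\begin{cases}
\mathbb E_x[e^{-p\tau_0^+};\tau_0^+<\tau_a^-],&x\le0,\\
1/\mathbb E_0[e^{-p\tau_x^+};\tau_x^+<\tau_a^-],&x>0.
\end{cases}
$$

This tends to $e^{\Phi(p)x}$ locally uniformly in $(p,x)$. Hence $H_\infty=S[w_Bw_B(0)^{-1}]\to\mathcal E$. It now suffices to bound $H_\infty(b)^{-1}$ uniformly in $a$. By (5),

$$
H_\infty(b)^{-1}v=\sum_{k\ge0}\mathcal T^k(E_B^+v)(0). \tag{12}
$$

In the minimal or Markovian case, (4) and (9) give, for $\beta\in\mathcal A\setminus\{0\}$,

$$
\sum_k|\beta\mathcal T^k(E_B^+v)|\le|v|_*\sum_k\beta\mathcal T^k(E_B^+\ell)\le|v|_*\,\beta\ell .
$$

The last inequality holds because the middle sum is $\beta\ell$ times the function $g\le1$ for the initial vector $\beta/\beta\ell$. Thus $|H_\infty(b)^{-1}v|_*\le|v|_*$.

In the renewal case, $\theta=\infty$ gives $\|K_FJ\|_\infty\le\mathbb P_0(X_{\xi_1}\ge-b)<1$, independently of $a$. By (4), $E_B^+$ and $\mathsf G_B$ are bounded uniformly in $a$. Now (11) and (12) give the required bound. ∎

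## 5. Proof of Theorem 4

We use three standard facts from [12]. The process $X$ is a.s. continuous at each fixed time. The point $0$ is regular for $(0,\infty)$. Finally, $X$ creeps downwards only if $\sigma>0$, and in that case $X_t$ has a density.

The first and third facts imply that $\mathbb P_x(\tau_a^-=t)=0$ for $x>a$ and $t>0$. So ruin a.s. does not occur at an observation time.

Let $(E,r)$ be $(E_q^+,0)$, $(E_q^-,0)$ or $(0,\iota)$, according as $u=g$, $h$ or $f$. Conditioning on successive observation times shows that $u$ is the bounded solution on $(a,b]$ of

$$
u=E+K_F(Ju-E+r). \tag{13}
$$

This solution is unique by (10).

**Lemma 8.** *If $\phi\in C[a,b]$ and $\phi(b)=0$, then $(t,x)\mapsto P_t\phi(x)$ is continuous on $(0,\infty)\times(a,b]$.*

*Proof.* We have

$$
P_t\phi(x)=\mathbb E_0\big[\phi\big(x+X_{t\wedge\tau^+_{b-x}}\big);\ t\wedge\tau^+_{b-x}<\tau^-_{a-x}\big].
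$$

The passage times are monotone in the level. Their transforms

$$
\mathbb E_0e^{-\tau_c^+}=e^{-\Phi(1)c},\qquad \mathbb E_0e^{-\tau_{-c}^-}=Z_1(c)-W_1(c)/\Phi(1)
$$

are continuous in $c$. So the passage times are a.s. continuous at each fixed level.

Moreover, $X$ is a.s. continuous at $t\wedge\tau^+_{b-x}$, and this time a.s. differs from $\tau^-_{a-x}$. Dominated convergence completes the proof. ∎

### Proof of (a)

Iterate (13) starting from $E$. By Lemma 8, every iterate is continuous on $(a,b]$ and equals $E(b)$ at $b$. The same holds for their uniform limit $u$. As $\theta<\infty$, the function $\phi=Ju-E+r$ is continuous on $[a,b]$ and vanishes at $b$.

Let $u_j$ be the solution for $F_j$. Then

$$
u_j-u=K_{F_j}J(u_j-u)+(K_{F_j}-K_F)\phi .
$$

Fix $x_0\in(a,0]$. By Lemma 8, Skorokhod representation and dominated convergence, the last term tends to $0$ uniformly on $[x_0,b]$.

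The operator $J$ uses only values on $[0,b]$. For small $t>0$,

$$
\limsup_j\int\rho\,dF_j\le1-(1-\rho(t))F((t,\infty))<1 .
$$

Hence $u_j\to u$ uniformly on $[x_0,b]$.

Finally, let $F_j$ be the law of a sum of $\min(\lceil j\xi_1\rceil,j^2)$ independent exponential variables of rate $j$. These laws are phase-type and converge weakly to $F$. ∎

### A resolvent estimate

Assume (S). Then $X$ has unbounded variation, since otherwise $\Psi(y)/y$ would tend to a nonzero imaginary number. Thus $W_p(0)=0$, and $\mathsf G_p$ has the continuous kernel

$$
\frac{W_p(x-a)W_p(b-y)}{W_p(b-a)}-W_p(x-y). \tag{14}
$$

The operators $P_t$ form a strongly continuous contraction semigroup on $L^2(a,b)$. Let $-\Lambda$ be the generator of $e^{-(q+1)t}P_t$, so that $\Lambda^{-1}=\mathsf G_{q+1}$. Let $\Sigma=\{z:|\arg z|\le\omega\}\cup\{0\}$.

The first assertion below is familiar from the theory of non-symmetric Dirichlet forms. We give a direct proof.

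**Lemma 9.** *The numerical range of $\Lambda$ lies in $\Sigma$. If $s+1\notin\Sigma$, then $W_{q-s}(b-a)$ and $W_{q-s}(-a)$ are nonzero, and $(\Lambda-s-1)^{-1}=\mathsf G_{q-s}$. As an operator from $L^2(a,b)$ to $C[a,b]$, $\mathsf G_{q-s}$ is analytic in this region and bounded on $\{s:|\arg(s+1)|\ge\omega+d\}$.*

*Proof.* Let $p=q+1$ and $\phi\in L^2(a,b)$. Let $u=\mathsf G_p\phi$, extended by zero. By (14), $u$ is continuous on $\mathbb R$ and vanishes outside $(a,b)$.

The kernel (14) is invariant under $(x,y)\mapsto(a+b-y,a+b-x)$. Its transpose is therefore the killed resolvent kernel of the dual process $\hat X=-X$. Let $\hat{\mathcal L}$ be the generator of $\hat X$, and let $\hat\zeta$ be its exit time from $[a,b]$. For $\chi\in C_c^\infty(\mathbb R)$, Dynkin's formula gives

$$
\int u\,(p-\hat{\mathcal L})\chi\,dx=\int_a^b\phi(y)\Big(\chi(y)-\hat{\mathbb E}_y\big[e^{-p\hat\zeta}\chi(\hat X_{\hat\zeta})\big]\Big)dy .
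$$

Take $\chi=\bar u*k_\epsilon$, where $k_\epsilon$ is a smooth, even, compactly supported mollifier whose Fourier transform $\tilde k_\epsilon$ is nonnegative. By Plancherel's theorem, the left side equals

$$
\frac1{2\pi}\int(p+\Psi(y))\,|\tilde u(y)|^2\,\tilde k_\epsilon(y)\,dy\in\Sigma .
$$

As $\epsilon\to0$, we have $\chi\to\bar u$ uniformly. Since $u(\hat X_{\hat\zeta})=0$, the right side tends to $\int\phi\bar u=\langle\Lambda u,u\rangle$. This proves the first assertion.

Hence $\Lambda$ is m-sectorial. By [11, Theorem V.3.2], its spectrum lies in $\Sigma$ and

$$
\|(\Lambda-z)^{-1}\|\le1/\operatorname{dist}(z,\Sigma),\qquad z\notin\Sigma. \tag{15}
$$

For real $s<-1$, the operator $W_{q-s}(b-a)(\Lambda-s-1)^{-1}$ has kernel

$$
W_{q-s}(x-a)W_{q-s}(b-y)-W_{q-s}(b-a)W_{q-s}(x-y).
$$

By analytic continuation, this holds whenever $s+1\notin\Sigma$. If $W_{q-s}(b-a)=0$, the kernel must vanish, which forces $W_{q-s}=0$ on $[0,b-a]$. This is impossible, as in Lemma 5. The same argument applies to the interval $[a,0]$.

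The last assertion follows from (15) and the identity $\mathsf G_{q-s}=\mathsf G_{q+1}(I+(s+1)\mathsf G_{q-s})$, because $\mathsf G_{q+1}:L^2\to C[a,b]$ is bounded. ∎

### Proof of (b)

Below, $c$ denotes constants that do not depend on $\delta,\Delta,m,\theta$.

**Step 1: a contour integral.**

Let $v=v_1+iv_2$ with $|v_2|\le d$, and put $\beta=2d-v_2\in[d,3d]$. Then

$$
s(v)+1=\mu(\sin\beta\cosh v_1-1)+i\mu\cos\beta\sinh v_1 .
$$

Since $\cosh v_1\le1+|\sinh v_1|$, the real part is less than $\tan\beta$ times the modulus of the imaginary part. Thus

$$
|\arg(s(v)+1)|>\pi/2-3d=\omega+d .
$$

The contour formula for holomorphic semigroups [11, §IX.1.6] gives, on $L^2(a,b)$,

$$
e^{-qt}P_t=\frac1{2\pi i}\int_{\mathbb R}e^{-ts(v)}\,\mathsf G_{q-s(v)}\,s'(v)\,dv .
$$

Integrating against $F_*$ yields

$$
K_{F_*}=\int_{\mathbb R}\mathcal G(v)\,dv,\qquad \mathcal G(v)=\frac{s'(v)}{2\pi i}\,\widehat F_*(s(v))\,\mathsf G_{q-s(v)} . \tag{16}
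$$

Put $\lambda=\delta\mu\sin d$. In the strip $|v_2|\le d$ we have

$$
|s'(v)|\le\mu\cosh v_1,\qquad \operatorname{Re}s(v)\ge\mu\sin d\cosh v_1-\mu-1 .
$$

Since $F_*$ is supported on $[\delta,\Delta]$, Lemma 9 gives

$$
\|\mathcal G(v)\|_{L^2\to C}\le c\,e^{\Delta(\mu+1)}\,\mu\cosh v_1\;e^{-\lambda\cosh v_1}. \tag{17}
$$

We claim that (16) holds pointwise on $(a,b]$ for every bounded Borel $\phi$. For continuous $\phi$ with $\phi(b)=0$, both sides are continuous by Lemma 8 and (17), so they agree everywhere. For fixed $x$, both sides are integrals of $\phi$ against finite measures. Neither measure has an atom at $b$; on the left this is because $0$ is regular for $(0,\infty)$. So the two measures coincide, which proves the claim.

**Step 2: quadrature.**

We use the following trapezoidal bound [19, Theorem 5.1]. Suppose $\mathcal G$ is analytic in $|v_2|<d$, decays uniformly there, and satisfies $\int\|\mathcal G(v_1+iv_2)\|dv_1\le L$. Then

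$$
\Big\|\int_{\mathbb R}\mathcal G-\eta\sum_{k\in\mathbb Z}\mathcal G(k\eta)\Big\|\le\frac{2L}{e^{2\pi d/\eta}-1}.
$$

The Banach-valued version follows from the scalar one by applying linear functionals.

We have $\int_{\mathbb R}\cosh v\,e^{-\lambda|\sinh v|}dv=2/\lambda$. So (17) allows $L=c\,\delta^{-1}e^{\Delta(\mu+1)}$. Since $\eta\le1$, (17) also gives

$$
\eta\sum_{|k|>m}\|\mathcal G(k\eta)\|\le c\,e^{\Delta(\mu+1)}\mu\int_\nu^\infty\cosh v\,e^{-\lambda\sinh v}dv\le c\,\delta^{-1}e^{\Delta(\mu+1)}e^{-\lambda\sinh\nu}.
$$

The parameters were chosen so that $2\pi d/\eta=\lambda\sinh\nu=2\Delta\mu$. Define

$$
K_m=\eta\sum_{|k|\le m}\mathcal G(k\eta)=\sum_{|k|\le m}\alpha_k\mathsf G_{q-s_k}.
$$

The two estimates give

$$
\|K_m-K_{F_*}\|_\infty\le c\,\delta^{-1}e^{\Delta-\pi dm/\nu}.
$$

Now repeat the argument with the scalar $1$ in place of $\Lambda$. This replaces $\mathsf G_{q-s}$ by $-1/s$ and $K_{F_*}$ by $1$. It gives the same bound for $|\alpha\ell-1|$.

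Finally,

$$
\|K_F-K_{F_*}\|_\infty\le2F((0,\delta))+2\rho(\Delta)F((\Delta,\infty)).
$$

Choose $c_1>0$ with $\rho(t)\le c\,e^{-c_1t}$. We have proved that

$$
\|K_m-K_F\|_\infty+|\alpha\ell-1|\le c\,\varepsilon_m . \tag{18}
$$

**Step 3: the formulas (2) solve the approximate equation.**

For the data (3) we have $B=\operatorname{diag}(q-s_k)$. By Lemma 9, the matrices $w_B(0)$ and $w_B(b)$ are invertible. Moreover,

$$
\mathcal TV=\mathsf G_B(\mathbf 1\,J(\alpha V)),\qquad \alpha\mathcal TV=K_mJ(\alpha V).
$$

By (10) and (18), we can choose $\varepsilon_0$ so that $\|K_mJ\|_\infty\le\frac12(1+\int\rho\,dF)<1$. Then $V=\mathcal TV$ implies $\alpha V=0$ on $(a,b]$, and hence $V=0$. Lemma 6 therefore applies. It shows that $H_\theta(b)$ is invertible, and that each expression $u_m$ in (2) satisfies

$$
u_m=\alpha\varphi+K_mJu_m .
$$

For $p>0$, the Markov property gives

$$
E_p^\pm=E_q^\pm+(q-p)\,\mathsf G_pE_q^\pm .
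$$

By analytic continuation this holds whenever $W_p(b-a)\neq0$. Take $p=q-s_k$, multiply by $\alpha_k\ell_k=-\alpha_k/s_k$, and sum over $k$. This gives

$$
\alpha E_B^\pm\ell=(\alpha\ell)E_q^\pm-K_mE_q^\pm .
$$

Also $\alpha\varphi_f=(\alpha\ell)K_m\iota$. So in all three cases

$$
u_m=(\alpha\ell)E+K_m\big(Ju_m-E+(\alpha\ell)r\big).
$$

Subtract (13). By (18) and the bound on $\|K_mJ\|_\infty$, we obtain $\|u_m-u\|_\infty\le c_0\varepsilon_m$.

**Step 4: rates.**

If $F$ has compact support in $(0,\infty)$, fix $[\delta,\Delta]$ containing that support. Then $\varepsilon_m=O(e^{-\pi dm/\nu})$.

If $F((0,t))=O(t^\gamma)$, take $\Delta=\sqrt m$ and $\delta=e^{-\epsilon\sqrt m}$. For large $m$ we have $\nu\le2\epsilon\sqrt m$, so

$$
\varepsilon_m\le c\,e^{-\gamma\epsilon\sqrt m}+e^{-c_1\sqrt m}+e^{(1+\epsilon-\pi d/(2\epsilon))\sqrt m}.
$$

For a small fixed $\epsilon>0$, all three exponents are negative. ∎

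## 6. Proof of Theorem 3

Here $P_t$ is the semigroup of $X$ killed above $b$. Put $E(x)=e^{-\Phi(q)(b-x)}$ and $\phi=Jg_0-E$. Conditioning on the first observation gives

$$
g_s=E+K_{F_s}\phi . \tag{19}
$$

For $p>0$, let $\mathsf m_p(dx)=W_p(b-x)\,dx$ on $(-\infty,b]$. We claim that

$$
\mathsf m_pP_t=e^{pt}\,\mathsf m_p\qquad(t\ge0). \tag{20}
$$

The $\lambda$-resolvent of $P_t$ has kernel $e^{-\Phi(\lambda)(b-x)}W_\lambda(b-y)-W_\lambda(x-y)$; see [12, §8.4]. For $\lambda>p$, the integral of this kernel against $\mathsf m_p(dx)$ is

$$
\frac{W_\lambda(b-y)}{\lambda-p}-W_p*W_\lambda(b-y)=\frac{W_p(b-y)}{\lambda-p}.
$$

Let $\chi\ge0$ be $\mathsf m_p$-integrable. Uniqueness of Laplace transforms gives $\mathsf m_p(P_t\chi)=e^{pt}\mathsf m_p(\chi)$ for almost every $t$. The identity

$$
\mathsf m_p(P_t\chi)=(\lambda-p)\int_0^\infty e^{-\lambda s}\,\mathsf m_p(P_{t+s}\chi)\,ds
$$

extends this to every $t$, which proves (20).

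For $0<p<q$ we have $\mathsf m_p(E)=1/(q-p)$. On the other hand,

$$
\mathsf m_p(Jg_0)\le\mathsf m_q(Jg_0)<\infty,
$$

because $W_q(z)=O(e^{\Phi(q)z})$ and $\theta>\Phi(q)$. So $\phi$ is $\mathsf m_p$-integrable, and $\mathsf m_p(\phi)\ne0$ for all $p<q$ close to $q$.

Suppose that $\sum_jc_jg_{s_j}=0$. Evaluating at $x=b$ gives $\sum_jc_j=0$. Integrating (19) against $\mathsf m_p$ and using (20) then gives

$$
\mathsf m_p(\phi)\sum_jc_j\widehat F_{s_j}(q-p)=0 .
$$

Thus the Laplace transform of $\sum_jc_jF_{s_j}$ vanishes on an interval, and so $\sum_jc_jF_{s_j}=0$. Conversely, $\sum_jc_jF_{s_j}=0$ implies $\sum_jc_j=0$, and then $\sum_jc_jg_{s_j}=0$ by (19).

The span of the $g_s$ therefore has the same dimension as the span of the $F_s$. This is also the dimension of the span of the translates of $\bar F(t)=F((t,\infty))$.

The remaining step is standard. If $F$ is ME of order $n$, then $\bar F(t)=\alpha e^{Ct}\ell$, and the dimension is at most $n$.

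Conversely, suppose the dimension is $n<\infty$. Translation acts on this space as a matrix semigroup. It is continuous at $0$ because $\bar F$ is right-continuous, so it has the form $e^{Ct}$. Hence $\bar F(t)=\alpha e^{Ct}\ell$ with $C$ of order $n$. All functions in the space vanish at infinity, so the eigenvalues of $C$ have negative real parts. Thus $F$ is ME of order at most $n$. ∎
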